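\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Exact Controllability of the Schr\"odinger Equation\\ on Compact Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger equation with a bounded real potential on a compact metric graph, controlled from a measurable subset. We give a necessary and sufficient condition for exact controllability, valid for all graphs and all edge lengths. The condition does not involve the control time $T$, and when it holds the cost of control is at most $Ce^{C/T}$. This answers a question of Ammari, Duca, Joly and Le Balc'h. Under Dirichlet boundary conditions, we determine exactly which graphs can be made controllable with commensurable lengths, and we describe all controllable stars. A particular consequence is that every tree is exactly controllable from any one of its edges, for a dense set of lengths and suitable arbitrarily small potentials.
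\end{abstract}

\section{Introduction}

On a bounded interval, the Schr\"odinger equation can be steered between any two states, in any positive time, by a control acting on any subinterval. The same question can be asked when finitely many intervals are glued into a network, or \textit{metric graph}. Waves are now scattered at the vertices, and some of them may stay away from the control region.

In higher dimensions, Lebeau \cite{Leb} showed that the geometric control condition for waves is sufficient for the Schr\"odinger equation, while Jaffard's theorem on rectangles \cite{Jaf} shows that it is not necessary. Control on networks is the subject of the monographs \cite{LLS,DZ}. When few controls are available, the results of D\'ager and Zuazua \cite{DZ} generally hold in weighted spaces whose weights depend on the arithmetic of the edge lengths.

Recently, Ammari, Duca, Joly and Le Balc'h \cite{ADJL} studied controllability in $L^2$ itself. Their \textit{graph geometric control condition} (GGCC) asks that the control region meet every cycle and every path joining two vertices of degree one. They proved that it implies controllability in every positive time. They also found that it is not necessary. Their example, the \textit{X graph}, is a symmetric star with four edges, which is controllable in some time exactly when the ratio of its two lengths is badly approximable. They left open whether it is then controllable in small time \cite[Sections 1.3 and 7.2]{ADJL}. To the best of our knowledge, no characterization of the controllable graphs was known, even among stars.

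In this paper we settle both problems. We begin by fixing the setting.

\begin{definition}
Let $G$ be a finite connected graph with edge set $E$ and edge lengths $\ell_e>0$. Loops and parallel edges are allowed. Some of the vertices of degree one are designated as \textit{Dirichlet vertices}. For real $V\in L^\infty(G)$, let $H=-d^2/dx^2+V$ act on the continuous, edgewise $H^2$ functions that vanish at the Dirichlet vertices and whose outgoing derivatives sum to zero at every other vertex.

Let $\omega\subset G$ have positive measure. An edge $e$ is \textit{controlled} if $|\omega\cap e|>0$, and \textit{free} otherwise. The equation
\begin{equation}\label{schr}
i\partial_tu=Hu+{\bf 1}_\omega h
\end{equation}
is \textit{controllable in time $T$} if for all $u_0,u_1\in L^2(G)$ some $h\in L^2((0,T)\times\omega)$ takes $u(0)=u_0$ to $u(T)=u_1$.
\end{definition}

\begin{theorem}\label{th_time}
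If \eqref{schr} is controllable in some time, then it is controllable in every time $T>0$, with a control satisfying $\|h\|\le Ce^{C/T}(\|u_0\|+\|u_1\|)$, where $C$ does not depend on $T$.
\end{theorem}

The proof is in Section 3. In particular, the question about the X graph has a positive answer. From now on we simply say \textit{controllable}. The form of the cost cannot be improved, already on an interval \cite{Mil04}.

Our criterion uses the \textit{secular polynomial} $P$ of $G$, recalled in Section 2. It has one variable for each edge, and it does not depend on the lengths or on the potential. Put
\begin{equation}\label{phases}
q_e=\int_eV,\qquad \theta_e(k)=k\ell_e-\frac{q_e}{2k},\qquad z(k)=\bigl(e^{i\theta_e(k)}\bigr)_{e\in E}.
\end{equation}
Let $z^\omega(k)$ be obtained from $z(k)$ by multiplying the coordinates of the controlled edges by $1-1/k$.

\begin{theorem}\label{th_criterion}
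Equation \eqref{schr} is controllable if and only if no eigenfunction of $H$ vanishes on $\omega$ and
\[
\liminf_{k\to\infty}\frac{|P(z^\omega(k))|}{|P((1-1/k)z(k))|}>0.
\]
\end{theorem}

This is proved in Section 4. Our other two theorems turn the criterion into combinatorics and arithmetic. In both of them all vertices of degree one are Dirichlet vertices.

Let $\widehat G$ be obtained from $G$ by gluing the Dirichlet vertices, if there are any, into one vertex $*$. Two distinct edges belong to the same \textit{block} if they lie on a common cycle. GGCC says that every cycle of $\widehat G$ has a controlled edge. We use a much weaker condition:
\[
\text{(B)}\qquad\text{every block of $\widehat G$ that contains a cycle has a controlled edge.}
\]

\begin{theorem}\label{th_blocks}
Fix a graph with Dirichlet conditions at all vertices of degree one, and fix its controlled edges.
\begin{enumerate}
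\item If {\rm (B)} fails, then \eqref{schr} is not controllable for any commensurable lengths and any potential.
\item If {\rm (B)} holds, then there is a dense set of rational length vectors in $(0,\infty)^E$, each of which admits arbitrarily small potentials, constant on every edge, for which \eqref{schr} is controllable.
\end{enumerate}
\end{theorem}

If $G$ is a tree or is $2$-connected, then $\widehat G$ has only one block, so a single controlled edge is enough. We prove Theorem \ref{th_blocks} in Section 5. The lengths are selected with the help of two theorems on intersections of algebraic varieties with subgroups of a torus.

\begin{theorem}\label{th_stars}
Let $G$ be a star with Dirichlet conditions at its ends. Then \eqref{schr} is controllable if and only if the following hold for every two distinct free edges $e,f$.
\begin{enumerate}
\item The Dirichlet spectra of $-d^2/dx^2+V$ on $e$ and on $f$ are at positive distance from each other.
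\item For every $\Q$-linear map $\chi:\Q\ell_e+\Q\ell_f\to\Q$ with $\chi(\ell_e),\chi(\ell_f)\in\Z$, some controlled edge $g$ has $\ell_g\in\Q\ell_e+\Q\ell_f$ and $\chi(\ell_g)\in\Z$.
\end{enumerate}
When $V=0$, the first condition says that $\ell_e/\ell_f$ is badly approximable.
\end{theorem}

Here is the plan. Section 2 sets up notation. Section 3 removes the dependence on time, and Section 4 reduces controllability to a problem about finite matrices. Sections 5 and 6 solve this problem in the settings of Theorems \ref{th_blocks} and \ref{th_stars}. Section 7 lists some questions that remain.

\section{Preliminaries and definitions}

By the usual duality, controllability in time $T$ is equivalent to the \textit{observability inequality}
\begin{equation}\label{obs}
\|u_0\|^2\le K_T^2\int_0^T\|e^{-itH}u_0\|_{L^2(\omega)}^2\,dt\qquad(u_0\in L^2(G)),
\end{equation}
and the control may then be taken with $\|h\|\le K_T(\|u_0\|+\|u_1\|)$. We also use the resolvent test of Burq--Zworski and Miller \cite{BZ,Mil05}. It says that \eqref{obs} holds for some $T$ if and only if there is a constant $C$ with
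\begin{equation}\label{hautus}
\|u\|\le C\bigl(\|(H-\lambda)u\|+\|u\|_{L^2(\omega)}\bigr)
\end{equation}
for all real $\lambda$ and all $u$ in the domain of $H$.

The following stars, all with $V=0$, illustrate Theorem \ref{th_stars}.
\begin{itemize}
\item The \textit{X graph} has free edges of lengths $\ell,\ell'$ and controlled edges of the same two lengths. Condition 2 is automatic, and we recover the arithmetic condition of \cite{ADJL}.
\item The \textit{Y graph} has free edges of lengths $1,\sqrt2$ and one controlled edge of length $\ell$. It is controllable exactly when $\ell\in\Z+\sqrt2\,\Z$.
\item The star with free lengths $1,\sqrt2$ and controlled lengths $\frac12,\frac{\sqrt2}2,\frac{1+\sqrt2}2$ is controllable, since one of any integers $m,m',m+m'$ is even.
\end{itemize}

\subsection{Vertex data}

A \textit{bond} $b$ is an oriented edge, with origin $o(b)$, terminus $t(b)$ and reverse $\bar b$. A quantity attached to an edge is attached to both of its bonds.

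\begin{definition}
A \textit{datum} $(\varphi,J)$ consists of complex numbers $\varphi_v$ for the vertices and $J_b$ for the bonds, with $\varphi_v=0$ at the Dirichlet vertices and $\sum_{o(b)=v}J_b=0$ at all other vertices. It \textit{vanishes on an edge} if $\varphi_{o(b)}=J_b=0$ for both bonds of that edge.
\end{definition}

Given $k>0$, a function in the domain of $H$ has a datum, made of its vertex values and its outgoing derivatives divided by $k$. The \textit{edge equations} with real phases $\theta_e$ are
\begin{equation}\label{edge}
\varphi_{t(b)}=\varphi_{o(b)}\cos\theta_b+J_b\sin\theta_b,\qquad
J_{\bar b}=\varphi_{o(b)}\sin\theta_b-J_b\cos\theta_b .
\end{equation}
The equations for $b$ and for $\bar b$ are equivalent. When $V=0$ and $\theta_e=k\ell_e$, the solutions are exactly the data of the eigenfunctions with eigenvalue $k^2$.

\subsection{The secular polynomial}

We use the scattering description of Kottos and Smilansky \cite{KS}. Set
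\[
\alpha_b=\tfrac12(\varphi_{o(b)}-iJ_b),\qquad \beta_b=\tfrac12(\varphi_{t(b)}+iJ_{\bar b}).
\]
The map $(\varphi,J)\mapsto\alpha$ is an isomorphism onto $\C^{2|E|}$, and we identify a datum with its vector $\alpha$. The vertex conditions give $\alpha=S\beta$, where
\[
(S\beta)_b=-\beta_{\bar b}+\frac2{\deg o(b)}\sum_{t(c)=o(b)}\beta_c ,
\]
and the sum is omitted if $o(b)$ is a Dirichlet vertex. The matrix $S$ is rational and orthogonal.

For $z\in\C^E$, let $Z(z)$ be the diagonal matrix with entries $z_b$, and put
\[
U(z)=SZ(z),\qquad P(z)=\det(I-U(z)).
\]
If $z$ lies in the unit torus $\T^E$ and $z_e=e^{i\theta_e}$, then \eqref{edge} is equivalent to $\beta=Z(z)\alpha$, hence to $U(z)\alpha=\alpha$. Since $S$ preserves norms,
\begin{equation}\label{stable}
P(z)\ne0\quad\text{if all }|z_e|<1\text{ or if all }|z_e|>1 .
\end{equation}
Finally, $\Pi$ denotes the coordinate projection onto the bonds of the controlled edges.

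\section{Proof of Theorem \ref{th_time}}

The eigenvalues of a graph can be arbitrarily close together, so Ingham's inequality does not apply. We compare the norms of an exponential sum on two intervals directly, without estimating its coefficients.

Without the explicit constant, the next proposition also follows from the theory of divided differences \cite{AM,BKL}. For separated frequencies, constants of this form appear in \cite{SAI}. The device of multiplying an infinite product by a rapidly decaying entire function is classical in control theory \cite{FR}.

\begin{proposition}\label{window}
Suppose that $\Lambda\subset\R$ has at most $C_0(1+\sqrt{|I|})$ points in every interval $I$, and let $\tau_0>0$. There is a constant $C$ such that
\[
\|f\|_{L^2(-\tau_0,\tau_0)}\le Ce^{C/\tau}\|f\|_{L^2(-\tau,\tau)}
\]
for all $0<\tau\le\tau_0$ and all finite sums $f(t)=\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda t}$.
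\end{proposition}

\begin{proof}
For $|\im w|=1$, define
\[
R(\zeta,w)=\prod_{\lambda\in\Lambda}\Bigl(1+\frac{w-\zeta}{\lambda-w}\Bigr).
\]
This is entire in $\zeta$, vanishes on $\Lambda$, and equals $1$ at $\zeta=w$. The number $\nu(s)$ of points of $\Lambda$ within distance $s$ of $w$ is zero for $s<1$, so $\nu(s)\le3C_0\sqrt s$ for all $s$. With $r=|\zeta-w|$ and $A=3\pi C_0$, we get
\[
\log|R(\zeta,w)|\le\int_0^\infty\frac{r\,\nu(s)}{s(s+r)}\,ds\le A\sqrt r .
\]

Let $c=3(A+1)^2$ and $m_0=\lceil c/\tau\rceil+1$, and put
\[
M(\zeta)=\prod_{m\ge m_0}\frac{\sin(c\zeta/m^2)}{c\zeta/m^2}.
\]
We have $\sum_{m\ge m_0}c/m^2\le\tau$ and $|\sin\xi/\xi|\le e^{|\im\xi|}\min(1,1/|\xi|)$. The minimum is at most $1/3$ for each factor with $m\le(A+1)\sqrt{|\zeta|}$. Hence
\[
|M(\zeta)|\le\exp\bigl(\tau|\im\zeta|+m_0-(A+1)\sqrt{|\zeta|}\bigr).
\]
The kernel $K(\zeta,w)=M(\zeta-w)(1-R(\zeta,w))/(w-\zeta)$ is entire in $\zeta$. Using the maximum principle where $|\zeta-w|\le1$, we obtain
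\begin{equation}\label{kernel}
|K(\zeta,w)|\le Ce^{C/\tau}e^{\tau|\im\zeta|}e^{-\sqrt{|\zeta-w|}}.
\end{equation}

Now take $g_0\in L^2(-\tau_0,\tau_0)$, let $F_0(w)=\int g_0(t)e^{iwt}\,dt$, and define
\[
F(\zeta)=\frac1{2\pi i}\int F_0(w)K(\zeta,w)\,dw,
\]
integrating over the positively oriented boundary of the strip $|\im w|<1$. By \eqref{kernel} and Young's inequality, $F$ is entire of exponential type at most $\tau$, and $\|F\|_{L^2(\R)}\le Ce^{C/\tau}\|g_0\|$. The Paley--Wiener theorem gives $F(\zeta)=\int g(t)e^{i\zeta t}\,dt$, with $g\in L^2(-\tau,\tau)$ and $\|g\|\le Ce^{C/\tau}\|g_0\|$.

For $\lambda\in\Lambda$ we have $K(\lambda,w)=M(\lambda-w)/(w-\lambda)$, so $F(\lambda)=F_0(\lambda)$ by Cauchy's formula. Therefore $\int g_0f=\int gf$. Taking the supremum over $\|g_0\|=1$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_time}]
Compare $H$ with the operators obtained by imposing Dirichlet or Neumann conditions at both ends of every edge. By the min--max principle, the number of eigenvalues of $H$ below $\lambda$ is
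\[
\frac1\pi\Bigl(\sum_e\ell_e\Bigr)\sqrt{\max(\lambda,0)}+O(1).
\]
So the spectrum of $-H$ satisfies the hypothesis of Proposition \ref{window}.

Suppose that \eqref{obs} holds at time $T_0$, and let $T\le T_0$. If $u_0$ is a finite sum of eigenfunctions, apply the proposition, after translations in time, to $t\mapsto(e^{-itH}u_0)(x)$ and integrate over $x\in\omega$. Since \eqref{obs} is invariant under time translation, this gives \eqref{obs} with $K_T\le Ce^{C/T}K_{T_0}$. It extends to all $u_0$ by density.
\end{proof}

\section{Quasimodes and their vertex data}

We now translate \eqref{hautus} into a statement about data. Limits are taken along a sequence $k\to\infty$, and we omit the index of the sequence.

\begin{definition}
A \textit{trapped sequence} is a sequence $k\to\infty$ together with data $\alpha$ of norm one such that
\[
(I-U(z(k)))\alpha=o(1/k)\qquad\text{and}\qquad\Pi\alpha\to0 .
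\]
Equivalently, \eqref{edge} holds with the phases \eqref{phases} up to errors $o(1/k)$, and $\varphi_{o(b)},J_b\to0$ on the controlled edges.
\end{definition}

\begin{lemma}\label{transfer}
Identify a bond with $[0,\ell]$. Suppose that $u\in H^2(0,\ell)$ and $f=-u''+(V-k^2)u\to0$ in $L^2$, and put $w_\pm=\frac12(u\pm u'/(ik))$. Then $\|u\|$ is bounded if and only if $w_\pm(0)$ are bounded. In that case
\[
w_\pm(\ell)=e^{\pm i\theta(k)}w_\pm(0)+o(1/k),
\]
and for each fixed measurable $Y\subset[0,\ell]$,
\[
\int_Y|u|^2=|Y|\bigl(|w_+(0)|^2+|w_-(0)|^2\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
A direct computation gives
\begin{equation}\label{variation}
(e^{\mp ikx}w_\pm)'=\pm\frac{e^{\mp ikx}(Vu-f)}{2ik}.
\end{equation}
Hence, uniformly in $x$,
\[
u(x)=w_+(0)e^{ikx}+w_-(0)e^{-ikx}+O\bigl((\|u\|+\|f\|)/k\bigr).
\]
Together with the Riemann--Lebesgue lemma, this proves the first and last assertions. Substituting it into \eqref{variation} and using the Riemann--Lebesgue lemma again, we find
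\[
e^{\mp ik\ell}w_\pm(\ell)=\Bigl(1\pm\frac1{2ik}\int_0^\ell V\Bigr)w_\pm(0)+o(1/k),
\]
which is the remaining assertion.
\end{proof}

\begin{proposition}\label{trapped}
Equation \eqref{schr} is controllable if and only if no eigenfunction of $H$ vanishes on $\omega$ and there is no trapped sequence.
\end{proposition}

\begin{proof}
Suppose that \eqref{hautus} fails. Then there are real $\lambda$ and unit vectors $u$ with $(H-\lambda)u\to0$ and ${\bf 1}_\omega u\to0$. If a subsequence of the $\lambda$ is bounded, compactness of the resolvent produces an eigenfunction vanishing on $\omega$. Otherwise $\lambda=k^2\to\infty$, and by Lemma \ref{transfer} the normalized data of $u$ form a trapped sequence.

Conversely, an eigenfunction vanishing on $\omega$ violates \eqref{hautus}. Suppose we are given a trapped sequence. On each edge choose a bond $b$, and solve
\[
-u''+Vu=k^2u,\qquad u(0)=\varphi_{o(b)},\quad u'(0)=kJ_b .
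\]
By Lemma \ref{transfer}, the numbers $\eta=\varphi_{t(b)}-u(\ell_b)$ and $\eta'=J_{\bar b}+u'(\ell_b)/k$ are $o(1/k)$. Add to $u$ the function $\rho(y)(\eta\cos ky+\eta'\sin ky)$, where $y=\ell_b-x$ and $\rho$ is a fixed smooth function equal to $1$ near $0$ and to $0$ near $\ell_b$.

The resulting function has exactly the given datum, so it lies in the domain of $H$. The correction contributes $O(k|\eta|+k|\eta'|)=o(1)$ to $(H-k^2)u$. By Lemma \ref{transfer}, $\|u\|$ stays away from zero while $\|u\|_{L^2(\omega)}\to0$. So \eqref{hautus} fails.
\end{proof}

An eigenfunction that vanishes on a subset of positive measure of an edge vanishes on the whole edge. Thus controllability depends on $\omega$ only through the set of controlled edges.

\begin{proof}[Proof of Theorem \ref{th_criterion}]
Write $U=U(z(k))$ and
\[
A=I-(1-1/k)U,\qquad A_\omega=I-U(I-\Pi/k),\qquad L=A^{-1}A_\omega .
\]
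The quotient in the theorem is $|\det L|$. We have $\|A^{-1}\|\le k$ and $\|A-A_\omega\|\le1/k$. Therefore
\[
\|L\|\le2,\qquad \frac{\|A_\omega^{-1}\|}k\le\|L^{-1}\|\le1+\frac{\|A_\omega^{-1}\|}k ,
\]
where the inverse of a singular matrix is given infinite norm. It follows that $\det L\to0$ along a sequence if and only if there are unit vectors with $A_\omega\alpha=o(1/k)$.

A trapped sequence has this property. Conversely, the property implies
\[
1-o(1/k)\le\|(I-\Pi/k)\alpha\|^2=1-(2/k-1/k^2)\|\Pi\alpha\|^2 .
\]
So $\Pi\alpha\to0$, and then $(I-U)\alpha=A_\omega\alpha-U\Pi\alpha/k=o(1/k)$. The theorem now follows from Proposition \ref{trapped}.
\end{proof}

\section{Proof of Theorem \ref{th_blocks}}

We first describe the idea. With integer lengths and $V=0$, every free cycle carries eigenfunctions that the control cannot see. These lie in larger eigenspaces of flows on $\widehat G$. A potential splits each such eigenspace, and we want it to spread every new eigenfunction over a whole block. A potential plays a similar role on Zoll manifolds in the work of Maci\`a and Rivi\`ere \cite{MR}. The difficulty is that the closed curve $k\mapsto(e^{ik\ell_e})_e$ may pass through other points where invisible solutions exist, and the potential need not help there. Most of the proof is spent choosing a curve that avoids them.

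Fix an orientation of each edge. A \textit{flow} is a linear combination of oriented cycles of $\widehat G$, and a \textit{bridge} is an edge lying on no cycle.

\subsection{Proof of Theorem \ref{th_blocks}, part 1}

After scaling, the lengths are integers. Let $F$ be a free block containing a cycle. Diagonalize $\sum q_eJ_e^2$ with respect to $\sum\ell_eJ_e^2$ on the real flows in $F$. We obtain a flow $J\ne0$ and $\mu\in\R$ such that the vector $((\mu\ell_e-q_e)J_e)_e$ is orthogonal to every cycle in $F$. Each cycle lies in a single block, so this vector is orthogonal to all cycles of $\widehat G$. Hence there is a function $\psi$ on the vertices, vanishing at $*$, with
\[
\psi(t(b))-\psi(o(b))=\tfrac12(\mu\ell_b-q_b)J_b ,
\]
where $J_{\bar b}=-J_b$. Take $k=2\pi m+\mu/(4\pi m)$ with integers $m\to\infty$, and $\varphi=\psi/k$. Then
\[
\theta_e(k)=\frac{\mu\ell_e-q_e}{2k}+O(k^{-2})\pmod{2\pi},
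\]
so \eqref{edge} holds up to $O(k^{-2})$. After normalization this is a trapped sequence, and Proposition \ref{trapped} applies. \qed

\subsection{Invisible solutions and flows}

For the rest of the section assume (B). We may assume $n=|E|\ge2$, since otherwise every edge is controlled and Proposition \ref{trapped} applies at once.

\begin{lemma}\label{order}
The edges can be listed as $e_1,\dots,e_n$ so that each graph $\widehat G_j=\widehat G\setminus\{e_1,\dots,e_j\}$ satisfies {\rm (B)}.
\end{lemma}

\begin{proof}
It is enough to find one edge whose deletion preserves (B). If some block is a bridge or a single cycle, delete one of its edges. Otherwise take any block, and take an open ear decomposition of it that starts from a cycle through a controlled edge. Delete an edge of the last ear. The other edges of that ear become bridges, and the rest of the block is a block with a controlled edge.
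\end{proof}

We index coordinates in this order. For $z\in\C^n$, the space of \textit{invisible solutions} is
\[
D(z)=\{\alpha:\ U(z)\alpha=\alpha,\ \Pi\alpha=0\}.
\]
The \textit{level} of $z\in\T^n$ is the largest $j$ with $z_j\ne1$, or $0$ if there is none. If $z$ has level $j$, we call the edges $e_i$ with $i<j$ \textit{early}.

Let $C(z)$ be the space of solutions of $U(z)\alpha=\alpha$ that have $\varphi=0$ and vanish on the early edges. They are not required to vanish on the controlled edges. By \eqref{edge}, such a solution has $J_{\bar b}=-z_bJ_b$, and it vanishes on $e_j$ unless $z_j=-1$. We regard it as a vector $(J_e)_{e\in E}$. The elements of $C(z)$ that vanish on $e_j$ are the flows on $\widehat G_j$; for $j=0$ all elements are flows. Only finitely many spaces $C(z)$ occur, and each has a real basis.

\begin{lemma}\label{zero_values}
Let $z\in\T^n$. An element of $D(z)$ that vanishes on the early edges belongs to $C(z)$.
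\end{lemma}

\begin{proof}
Let $j$ be the level, and suppose that $X=\{v:\varphi_v\ne0\}$ is not empty. Every edge meeting $X$ is free and is not early. Along an edge with $z_e=1$, the two values of $\varphi$ agree. So the only edge that can join $X$ to its complement is $e_j$.

The vertices of $X$ have degree at least two. Hence at least $|X|$ edges have both ends in $X$, and they contain a cycle. No cycle of $\widehat G$ can leave $X$, so the block of this cycle is free. This contradicts (B).
\end{proof}

\begin{definition}
Let $\ell\in(0,\infty)^n$. A vector $q\in\R^n\setminus\R\ell$ is \textit{good for $\ell$} if the following holds for all $z\in\T^n$ and all nonzero $x\in\R\ell+\R q$: no nonzero $J\in C(z)$ that vanishes on the controlled edges satisfies
\begin{equation}\label{pencil}
\sum_ex_eJ_e\overline{J'_e}=0\qquad\text{for all }J'\in C(z).
\end{equation}
\end{definition}

\begin{lemma}\label{good}
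For each $\ell$, almost every $q$ is good for $\ell$.
\end{lemma}

\begin{proof}
Fix $z$ of level $j$ with $C(z)\ne0$, and let the columns of a real matrix $R$ form a basis of $C(z)$. By the Cauchy--Binet formula,
\[
f(x)=\det\bigl(R^{\mathsf T}\operatorname{diag}(x)R\bigr)=\sum_I(\det R_I)^2\prod_{e\in I}x_e ,
\]
where $R_I$ runs over the maximal square submatrices. Expand $f$ in the controlled variables. We claim that the coefficients have no nonconstant common factor.

Otherwise $f=f_1f_2$, where the variables of $f_1$ form a nonempty set $F$ of free edges. Since $f$ is homogeneous and of degree at most one in each variable, the factors are homogeneous and have disjoint sets of variables. By the displayed formula, the rows of $R$ in $F$ have rank $\deg f_1$, and the other rows have rank $\deg f_2$. These ranks add up to $\dim C(z)$. Thus multiplication by ${\bf 1}_F$ maps $C(z)$ into itself, and it is not zero on $C(z)$.

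In particular, a cycle of $\widehat G_j$ that meets $F$ is contained in $F$. Its whole block would then lie in $F$, which (B) forbids. So, apart from $e_j$, the edges of $F$ are bridges of $\widehat G_j$.

A nonzero $J\in C(z)$ supported in $F$ is therefore nonzero on $e_j$, and $z_j=-1$. Then $J_b=J_{\bar b}$ on $e_j$, so its two ends act as equal sources for the remaining edges. The only possible sink is $*$. Hence both ends are joined to $*$ within $F\setminus\{e_j\}$, possibly by trivial paths. So $F$ contains a cycle made of $e_j$ and bridges of $\widehat G_j$. Such a cycle is a whole block of $\widehat G_{j-1}$, again contradicting (B). This proves the claim.

Let $Y$ be the set of real $x$ for which \eqref{pencil} has a nonzero solution $J\in C(z)$ vanishing on the controlled edges. Changing the controlled coordinates of $x$ does not affect \eqref{pencil}, so all the coefficients above vanish on $Y$. By the claim, $Y$ lies in an algebraic set of dimension at most $n-2$, and $Y+\R\ell$ has measure zero. Also $Y$ is invariant under real scalings, and $\ell\notin Y$. Any $q$ outside $\R\ell$ and outside these finitely many sets $Y+\R\ell$ is good.
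\end{proof}

For a vector $x$, write $ze^{ix}=(z_ee^{ix_e})_e$.

\begin{lemma}\label{first_order}
Let $q$ be good for $\ell$, and let $z\in\T^n$. There are no sequences $x\to0$ in $(\R\ell+\R q)\setminus\{0\}$ and $\alpha\to\alpha_0$ such that
\[
(I-U(ze^{ix}))\alpha=o(|x|)\qquad\text{and}\qquad 0\ne\alpha_0\in C(z)\cap D(z).
\]
\end{lemma}

\begin{proof}
Suppose there are. Every $\gamma\in C(z)$ is fixed by the unitary matrix $U(z)$, so
\[
\sum_b(1-e^{ix_b})\alpha_b\overline{\gamma_b}=\ang{(I-U(ze^{ix}))\alpha,\gamma}=o(|x|).
\]
Divide by $|x|$ and pass to a subsequence on which $x/|x|$ converges. In the limit we obtain \eqref{pencil} for $\alpha_0$ and a unit vector of $\R\ell+\R q$. This contradicts the choice of $q$.
\end{proof}

\subsection{Choosing the lengths}

We will use the following observation twice. Let $z'$ be obtained from $z\in\T^n$ by replacing some coordinates by zero. Comparing norms shows that
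\begin{equation}\label{absorb}
U(z')\alpha=\alpha\quad\Longrightarrow\quad\alpha\text{ vanishes on those edges, and }U(z)\alpha=\alpha .
\end{equation}
For $r\ge1$, let $W_r$ be the algebraic set $\{z\in\C^n:\dim D(z)\ge r\}$.

\begin{lemma}\label{codim}
There are coprime $Q_1,Q_2\in\Q[z_1,\dots,z_n]$ that vanish on $W_1$.
\end{lemma}

\begin{proof}
Expand $P$ in the controlled variables. Since $D(z)$ does not depend on these variables, every coefficient vanishes on $W_1$. It suffices to show that the coefficients have no common factor, for then two suitable rational linear combinations of them are coprime.

Suppose that $P_1$ is a nonconstant factor of $P$ involving only free variables. Let $z_j$ be its first variable, and let $d\ge1$ be its degree in $z_j$. We first find a zero of $P_1$ of the form
\[
z^0=(1,\dots,1,\xi,1,\dots,1),\qquad|\xi|=1,
\]
with $\xi$ in place $j$. Write $p(\xi)=P_1(z^0)$; we may assume $p\not\equiv0$. Neither $P$ nor its reversed polynomial $\det(Z(z)-S)$ has zeros in the open unit polydisc. The same is true of $P_1$ and its reversed polynomial. By Hurwitz's theorem, neither $p(\xi)$ nor $\xi^dp(1/\xi)$ has zeros in the open unit disc. So $p$ has degree $d$ and its roots are unimodular.

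Take any positive $\ell$ and any $q$ good for it. For real $s$, the function $\delta\mapsto P_1(z^0e^{i(\delta\ell+sq)})$ has only real zeros, by \eqref{stable}. It vanishes at $\delta=0$ when $s=0$. By Hurwitz's theorem it has a zero $\delta(s)\to0$ as $s\to0$.

Put $x=\delta(s)\ell+sq$ with $s\ne0$. The point $z^0e^{ix}$ remains a zero of $P_1$, hence of $P$, when its controlled coordinates and its first $j-1$ coordinates are replaced by zero. By \eqref{absorb}, $D(z^0e^{ix})$ contains a unit vector vanishing on $e_1,\dots,e_{j-1}$. The level of $z^0$ is $j$ or $0$, so by Lemma \ref{zero_values} any limit of these vectors lies in $C(z^0)\cap D(z^0)$. This contradicts Lemma \ref{first_order}.
\end{proof}

For $a\in\Z^n$ and $\xi\in\C^*$, write $\xi^a=(\xi^{a_1},\dots,\xi^{a_n})$. We need two known theorems.
\begin{itemize}
\item (Bombieri--Zannier; see the appendix of \cite{Sch} and \cite[Theorem 1.6]{BMZ}.) Let $Q_1,Q_2\in\Q[z_1,\dots,z_n]$ be coprime. There is a constant $B$ such that, if $Q_1(\xi^a)=Q_2(\xi^a)=0$ and $\xi$ is not a root of unity, then $y\cdot a=0$ for some $y\in\Z^n$ with $0<|y|\le B$.
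\item (Laurent \cite{Lau}.) The points of finite order in an algebraic subset $W$ of $(\C^*)^n$ lie in finitely many torsion cosets contained in $W$. A \textit{torsion coset} is a translate of a connected algebraic subgroup by a point of finite order.
\end{itemize}

\begin{proposition}\label{lengths}
Let $\Omega\subset(0,\infty)^n$ be a bounded open box. For every large integer $N$ there is $a\in\Z^n\cap N\Omega$ such that $D(\xi^a)\subset C(\xi^a)$ whenever $|\xi|=1$.
\end{proposition}

\begin{proof}
Apply Laurent's theorem to each nonempty $W_r\cap(\C^*)^n$. By Lemma \ref{codim}, each of the resulting cosets has codimension at least two. For each coset, choose a basis of the lattice of $y\in\Z^n$ such that $\prod z_i^{y_i}=1$ on the coset. This basis has at least two elements. Let $\mathcal B$ be the finite union of these bases.

Choose $p_0\ge2$ so large that every independent pair in $\mathcal B$ stays independent modulo each prime $p>p_0$, and
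\[
2|\mathcal B|^2\sum_{p>p_0}p^{-2}<1 .
\]
Let $M$ be a product of powers of all the primes $p\le p_0$, with each prime power larger than all entries of $\mathcal B$ in absolute value. Consider the vectors $a\in N\Omega$ of the form
\[
a_i=M^i(1+Mc_i),\qquad c\in\Z^n .
\]
Here $c$ ranges over a box whose sides are comparable to $N$.

Discard $a$ if $y\cdot a=0$ for some $y\in\mathcal B$ or some integer vector with $0<|y|\le B$. This removes a proportion $O(1/N)$. Also discard $a$ if a prime $p>p_0$ divides both $y\cdot a$ and $y'\cdot a$ for an independent pair in $\mathcal B$. Only primes $p=O(N)$ can occur. For a given pair and prime, the two congruences determine two coordinates of $c$ modulo $p$ from the others. They therefore remove a proportion at most $2p^{-2}+O(N^{-2})$. By the choice of $p_0$, some $a$ survives when $N$ is large.

Suppose now that $z=\xi^a$ and $r=\dim D(z)\ge1$. By the theorem of Bombieri and Zannier, $\xi$ is a root of unity, say of order $m$. Then $z$ lies on one of our cosets in $W_r$, and $m$ divides $y\cdot a$ for every $y$ in the basis of that coset. By the second discarding step, every prime factor of $m$ divides $M$.

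Let $j$ be the level of $z$. If $j\le1$ there are no early edges, and Lemma \ref{zero_values} finishes the proof. Otherwise, since $m\nmid a_j$, some prime $p\mid M$ has $v_p(m)>jv_p(M)$, where $v_p$ is the $p$-adic valuation. Let $y$ belong to the basis, and let $y_i$ be its first nonzero entry. Then
\[
jv_p(M)<v_p(m)\le v_p(y\cdot a)=v_p(y_i)+iv_p(M)<(i+1)v_p(M),
\]
so $i\ge j$. Thus the coset places no restriction on the first $j-1$ coordinates.

Since $W_r$ is closed, it contains $z'=(0,\dots,0,z_j,\dots,z_n)$. By \eqref{absorb}, the elements of $D(z')$ vanish on the early edges and lie in $D(z)$. Comparing dimensions gives $D(z')=D(z)$, and Lemma \ref{zero_values} applies.
\end{proof}

\subsection{Proof of Theorem \ref{th_blocks}, part 2}

Take the lengths $a$ from Proposition \ref{lengths}, and let $q$ be good for $a$. Let $V_1$ equal $q_e/a_e$ on the edge $e$, and put $H_s=-d^2/dx^2+sV_1$. We check the two conditions of Proposition \ref{trapped}.

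\textbf{Step 1}: For $s\ne0$ there is no trapped sequence.

Suppose there is one. Passing to a subsequence, we have $\alpha\to\alpha_0$ and $e^{ik}=\xi e^{i\delta}$, with $\xi$ fixed and $\delta\to0$. Then
\[
z(k)=\xi^ae^{ix},\qquad x=\delta a-\frac{sq}{2k}.
\]
Since $a$ and $q$ are independent, $|x|\ge c/k$ for some $c>0$. So the error $o(1/k)$ is $o(|x|)$. Moreover $0\ne\alpha_0\in D(\xi^a)\subset C(\xi^a)$. This contradicts Lemma \ref{first_order}.

\textbf{Step 2}: For all but countably many $s$, no eigenfunction of $H_s$ vanishes on $\omega$.

The operators $H_s$ have an orthonormal basis of eigenfunctions that are real analytic in $s$, together with their eigenvalues \cite[Theorem VII.3.9]{Kato}. Group together the branches whose eigenvalues agree identically. Each group is finite, and outside a countable set of $s$ each eigenspace is spanned by one group. The Gram determinant of a group in $L^2(\omega)$ is analytic in $s$, so it suffices to show that it is nonzero at $s=0$.

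If it is zero, some nonzero combination $u$ of the group at $s=0$ vanishes on $\omega$. Let $\lambda(s)$ be the eigenvalue of the group. Since $u$ is not constant, $\lambda(0)=k^2>0$. Differentiating the eigenvalue equation gives
\[
\ang{(V_1-\lambda'(0))u,w}=0\qquad\text{for all }w\in\ker(H_0-k^2).
\]
Put $\xi=e^{ik}$. The datum of $u$ lies in $D(\xi^a)\subset C(\xi^a)$. Each $J'\in C(\xi^a)$ gives an eigenfunction $w$, equal to $J'_e\sin kx$ on $e$. On the edges where it is nonzero we have $ka_e\in\pi\Z$, so $\int_e\sin^2kx\,dx=a_e/2$. The last display is therefore \eqref{pencil} for the vector $q-\lambda'(0)a$, which is impossible.

We conclude that \eqref{schr} is controllable for arbitrarily small $s$. Rescaling gives the lengths $a/N\in\Omega$ and the potential $sN^2V_1$. As $\Omega$ was arbitrary, the proof is complete. \qed

\section{Finding the controllable stars}

Orient every edge of the star toward the center. Let $J_e$ be the coordinate of a datum at the outer end of $e$, and let $\varphi$ be its value at the center. By \eqref{edge}, up to normalization, a trapped sequence amounts to bounded vectors $(J_e)$ that stay away from zero, tend to zero on the controlled edges, and satisfy
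\begin{equation}\label{star}
J_e\sin\theta_e=\varphi+o(1/k)\quad(e\in E),\qquad\sum_eJ_e\cos\theta_e=o(1/k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th_stars}]
\textbf{Step 1}: We reformulate condition 1.

Let $\sigma_e$ be the Dirichlet spectrum on $e$. An eigenfunction vanishing on $\omega$ vanishes at the center, and it is nonzero on at least two free edges. So such an eigenfunction exists exactly when $\sigma_e\cap\sigma_f\ne\emptyset$ for two free edges.

The $m$th point of $\sigma_e$ is $(\pi m/\ell_e)^2+q_e/\ell_e+o(1)$; see \cite[Chapter 2]{PT}. Also $\theta_e(k)^2/\ell_e^2=k^2-q_e/\ell_e+o(1)$. Hence, along any sequence $k\to\infty$, the distance from $k^2$ to $\sigma_e$ tends to zero if and only if $k\sin\theta_e\to0$. Condition 1 therefore says that $\sigma_e\cap\sigma_f=\emptyset$ and
\begin{equation}\label{gap}
\liminf_{k\to\infty}k\bigl(|\sin\theta_e(k)|+|\sin\theta_f(k)|\bigr)>0 .
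\end{equation}
When $V=0$ it says that $\inf_{m,m'\ge1}|m^2-(\ell_e/\ell_f)^2m'^2|>0$. Factoring the difference shows that this is bad approximability.

\textbf{Step 2}: The conditions are sufficient.

Suppose that they hold and that there is a trapped sequence. We may assume that $(J_e)$ converges. Using \eqref{star} on a controlled edge gives $\varphi\to0$. Hence $|\cos\theta_e|\to1$ wherever $J_e$ has a nonzero limit. The second relation in \eqref{star} shows that there are at least two such edges $e,f$, and both are free.

Put $s=|\sin\theta_e|+|\sin\theta_f|$. By \eqref{star} and \eqref{gap},
\[
s\to0,\qquad 1/k=O(s),\qquad s=O(|\varphi|).
\]
So $k\ell_e=\pi m+O(s)$ and $k\ell_f=\pi m'+O(s)$ for some integers $m,m'$. If $\ell_e$ and $\ell_f$ satisfy an integer linear relation, then for large $k$ so do $m$ and $m'$. In any case there is a $\Q$-linear $\chi$ with $\chi(\ell_e)=m$ and $\chi(\ell_f)=m'$.

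Let $g$ be given by condition 2. Along a subsequence it is a fixed edge. Then $k\ell_g=\pi\chi(\ell_g)+O(s)$, so $\sin\theta_g=O(s)$. It follows that $\varphi=J_g\sin\theta_g+o(1/k)=o(s)$, a contradiction.

\textbf{Step 3}: The conditions are necessary.

If \eqref{gap} fails, take $\varphi=0$, $J_e=\cos\theta_f$, $J_f=-\cos\theta_e$, and all other coordinates zero. This solves \eqref{star} along a suitable sequence. With Step 1, this shows that condition 1 is necessary.

Suppose that condition 2 fails for some $\chi$. We use the linear flow on the torus of phases, as in \cite{BG,CdV}. Extend $\chi$ to a real-valued $\Q$-linear map on the rational span of all the lengths, taking generic values on a complement of $\Q\ell_e+\Q\ell_f$. Then $\chi(\ell_g)\notin\Z$ for every controlled edge $g$.

Let $z^0=(e^{i\pi\chi(\ell_g)})_{g\in E}$. Since $z^0_e,z^0_f=\pm1$, the equation $U(z^0)\alpha=\alpha$ has a nonzero solution supported on $e$ and $f$. Every solution has $\varphi=0$, and therefore vanishes on the controlled edges.

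By Kronecker's theorem, $z(k)\to z^0$ along some sequence $k\to\infty$. The functions $\delta\mapsto P(z(k+\delta))$ converge locally uniformly to $P(z^0e^{i\delta\ell})$, which has an isolated zero at $\delta=0$. By Hurwitz's theorem they have zeros $\delta\to0$. These zeros are real by \eqref{stable}, because for large $k$ every $\im\theta_g(k+\delta)$ has the sign of $\im\delta$.

Choose unit vectors fixed by $U(z(k+\delta))$. All their limit points are fixed by $U(z^0)$, so they form a trapped sequence. Hence \eqref{schr} is not controllable.
\end{proof}

\section{Remarks and open questions}

The proof of Theorem \ref{th_time} uses only the number of eigenvalues in an interval. It therefore applies to any self-adjoint vertex conditions, since changing these conditions changes the counting function by a bounded amount.

Theorem \ref{th_criterion} covers all graphs, but it is an asymptotic condition, and outside the cases treated above we have not reduced it to a closed arithmetic form. The potential in Theorem \ref{th_blocks} is essential, because with $V=0$ and commensurable lengths any free cycle of $\widehat G$ supports an eigenfunction. On the other hand, the Y graph shows that irrational lengths can sometimes take the place of a potential.

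{\bf Question 1:} For which graphs and sets of controlled edges are there lengths that make \eqref{schr} controllable with $V=0$? Is this possible for every tree with one controlled edge?

Our proof that (B) is necessary uses the fact that all the numbers $k\ell_e$ return to $2\pi\Z$ together.

{\bf Question 2:} Can \eqref{schr} be controllable, with incommensurable lengths, on a graph for which (B) fails?

\end{document}
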